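# STOCHASTIC DERIVATIVES FOR DEGENERATE FRACTIONAL DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

We study the stochastic derivative with respect to the present of a process driven by a fractional Brownian motion with Hurst index $H>1/2$. In dimension one, we prove that it exists at almost every time for every fractional diffusion with square integrable adapted coefficients. No ellipticity and no regularity of the drift are required. For a scalar equation with a Hölder drift, and a volatility which is Hölder in Young's range, it exists at every time and discriminates the constants. For an equation in dimension $d$, it exists wherever the diffusion matrix has rank $0$ or $d$. For each intermediate rank, we construct an equation with smooth drift and additive noise for which it exists at no time.

**1. Introduction.** A diffusion path has no velocity, but the family of paths passing through a given point may have one. This is Nelson's idea [13]: one conditions the difference quotient on a $\sigma$-field before letting the time step go to zero. Consider a fractional diffusion

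$$X_t=x_0+\int_0^t\sigma_s\,dB_s+\int_0^t b_s\,ds,\qquad t\in[0,T],\tag{1}$$

where $B$ is a fractional Brownian motion with Hurst index $H>1/2$. Conditioning on the past fails already for $X=B$. Darses and Nourdin [2] therefore proposed to condition on the present, that is, to study

$$\lim_{h\to0}\mathrm E\Big[\frac{X_{t+h}-X_t}{h}\,\Big|\,X_t\Big].\tag{2}$$

Their main result ([2], Theorem 20) is that this limit exists when $X$ solves a scalar equation $dX=\sigma(X)\,dB+b(X)\,dt$ with $\sigma,b\in C_b^2$ and $\inf|\sigma|>0$. Without ellipticity, they treat the case where $b$ is proportional to $\sigma$. Outside that case, they leave undecided whether the vanishing of (2) at all times forces $X$ to be constant.

The theorem was extended to shifted Gaussian processes in [4] and refined into an asymptotic expansion for smooth elliptic scalar equations in [3]. Time reversal is studied in [5]. The proofs in [2–4] combine a Girsanov transformation with the Malliavin calculus. For equations, they begin with a reduction to $\sigma=1$, which relies on ellipticity and on the dimension being one. We know of no general result on (2) for degenerate equations, for systems with multiplicative noise or for arbitrary adapted coefficients.

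Our aim is to determine which of these hypotheses are needed. In dimension one, none of them is. We prove that (2) exists in $L^1$ at almost every time for every process (1) whose adapted coefficients satisfy
$$\mathrm E\Big(|\sigma_0|^2+|\sigma|_\alpha^2+\int_0^T|b_s|^2ds\Big)<\infty$$
for some $\alpha>1-H$, where $|\cdot|_\alpha$ is the Hölder seminorm (Theorem 9). For a scalar equation with $\sigma$ Hölder of order $\gamma>1/H-1$ and $b$ Hölder of any positive order, the limit exists at every time and does discriminate the constants (Theorem 11). The conditions on $\alpha$ and $\gamma$ are just those under which Young's theory defines the integral.

For equations in dimension $d$, the limit exists on the event where $\sigma(X_t)$ has rank $0$ or $d$. This list of ranks cannot be enlarged. For every $0<r<d$, there is an equation with constant $\sigma$ of rank $r$ and smooth drift for which (2) fails to exist at every time (Theorem 12). In the basic example, with probability close to one, $X_t$ encodes the entire past of the noise.

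We use neither Girsanov's theorem nor the Malliavin calculus. Instead we freeze the coefficients shortly before time $t$. This idea comes from the work of Fournier and Printems [9] and of Debussche and Romito [6] on densities; see [7, 15] for fractional noise. We freeze at all dyadic scales and sum the differences, in the spirit of stochastic sewing [11]. Two further ingredients are needed. First, the factor $\sigma_t$ in front of the increment of $B$ compensates for the loss of smoothing when $\sigma$ is small. Second, the errors due to the drift are only square summable, and we control them by a square function estimate. The resulting statement, for a square integrable drift and almost every time, parallels Föllmer's results [8] on Wiener space.

Section 2 collects the facts we need on fractional diffusions and Gaussian measures. Section 3 recalls the derivatives of [2] and introduces regular times. The main estimate is proved in Section 4. Section 5 contains the existence theorems, formulas for the derivative and the counterexample.

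**2. Basic notions for fractional diffusions.** We fix $H\in(1/2,1)$, $T>0$ and integers $d,m\ge1$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

2.1. *Moving average representation.* Let $(\Omega,\mathcal F,(\mathcal F_r)_{r\in\mathbb R},\mathrm P)$ carry an $m$-dimensional Brownian motion $W$ indexed by $\mathbb R$. For $s\le r$, the increment $W_r-W_s$ is $\mathcal F_r$-measurable and independent of $\mathcal F_s$. Set $K(s)=c_Hs_+^{H-1/2}$. For a suitable constant $c_H>0$,

$$B_t=\int_{\mathbb R}\big(K(t-r)-K(-r)\big)\,dW_r,\qquad t\ge0,\tag{3}$$

is a standard $m$-dimensional fractional Brownian motion [12]. For $H'<H$, its Hölder seminorm $|B|_{H'}$ on $[0,T]$ has Gaussian tails, by Fernique's theorem.

2.2. *Pathwise integration.* Let $\varphi$ be $\alpha$-Hölder, with $\alpha+H'>1$. The Young integral [16] satisfies, for $s_0\in\{s,s'\}$,

$$\Big|\int_s^{s'}(\varphi_r-\varphi_{s_0})\,dB_r\Big|\le C|\varphi|_\alpha|B|_{H'}|s'-s|^{\alpha+H'},\tag{4}$$

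where the seminorms may be taken over $[s,s']$.

DEFINITION 1. We denote by $\Upsilon_2$ the set of $\mathbb R^d$-valued processes (1) such that $x_0\in\mathbb R^d$, the $d\times m$ matrix process $\sigma$ and the vector process $b$ are progressively measurable, and, for some $\alpha\in(1-H,1]$,
$$\mathrm E\Big(|\sigma_0|^2+|\sigma|_\alpha^2+\int_0^T|b_s|^2\,ds\Big)<\infty .$$

Our questions depend only on the joint law of $(B,\sigma,b)$. The use of (3) is therefore no restriction for coefficients adapted to the natural filtration of $B$, as in [2]. Given $X\in\Upsilon_2$, we fix $H'\in(1/2,H)$ with $\alpha+H'>1$. By (4), for every $a\in[1,2)$,

$$X_{t+h}-X_t=\sigma_t(B_{t+h}-B_t)+\int_t^{t+h}b_s\,ds+o(h)\qquad\text{in }L^a(\Omega).\tag{5}$$

2.3. *Gaussian estimates.* For a $d\times m$ matrix $S$, let $|S|$ be its operator norm and set
$$|S|_-=\min_{|x|=1}|S^*x|.$$
The map $S\mapsto|S|_-$ is 1-Lipschitz. It is positive exactly when $S$ has rank $d$, and it equals $|S|$ when $d=1$.

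Let $G$ be a standard Gaussian vector in $\mathbb R^m$ and let $g:\mathbb R^d\to[-1,1]$ be Borel. Put $\nu=2^{-H}$ and $\mu=\sqrt{1-\nu^2}$, and define
$$p(z,S)=\mathrm E\,g(z+SG),\qquad q(z,S)=\mathrm E[G\,g(z+SG)],\qquad \pi=(p,q),$$
$$e(z,S)=\big(\operatorname{Var}p(z+\mu SG,\nu S)\big)^{1/2}\le1.$$
Note that $\mathrm E\,p(z+\mu SG,\nu S)=p(z,S)$. For a polynomial $P$ on $\mathbb R^m$ of degree at most two, with coefficients bounded by one, we also set $p_P(z,S)=\mathrm E[P(G)g(z+SG)]$. This includes $p$ and the components of $q$.

LEMMA 2. *Assume that $|S|_->0$. The following bounds hold, with constants independent of $g$, $P$, $z$ and $S$.*

1. *For all $z'$ and $S'$,*
$$|p_P(z',S')-p_P(z,S)|+|e(z',S')^2-e(z,S)^2|\le C\min\Big(1,\frac{|z'-z|+|S'-S|}{|S|_-}\Big).$$
2. *If $|y|\le A|S|_-$, then*
$$|\pi(z+y,S)-\pi(z,S)|\le C_A\frac{|y|}{|S|_-}\,e(z,S).$$

PROOF. 1. The matrix $(SS^*)^{-1/2}$ has norm $1/|S|_-$. After an affine change of variable in $g$, we may thus assume that $z=0$ and $SS^*=\mathrm{Id}$. Since $p_P$ is bounded, we may also assume that $|z'|+|S'-S|\le1/2$.

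On this compact convex set of parameters, we have $|S'|_-\ge1/2$ and $p_P(z',S')=\int g(x)\kappa(x;z',S')\,dx$. Here $\kappa$ is the density of $z'+S'G$ multiplied by $\mathrm E[P(G)\,|\,z'+S'G=x]$. It is a nondegenerate Gaussian density times a polynomial in $x$, and both factors depend smoothly on $(z',S')$. Its gradient in $(z',S')$ is therefore bounded in $L^1(dx)$. This gives the bound for $p_P$. The bound for $e^2$ follows by applying the bound for $p$ to both terms of
$$e(z,S)^2=\mathrm E[p(z+\mu SG,\nu S)^2]-p(z,S)^2.$$

2. Choose $a\in\mathbb R^m$ with $\mu Sa=y$ and $|a|\le|y|/(\mu|S|_-)$. Set $L=\exp(a\cdot G-|a|^2/2)$ and $\phi=p(z+\mu SG,\nu S)-p(z,S)$, so that $\|\phi\|_2=e(z,S)$. Gaussian regression gives $\mu q(z,S)=\mathrm E[G\,p(z+\mu SG,\nu S)]$. Translating $G$ by $a$, we obtain
$$p(z+y,S)-p(z,S)=\mathrm E[(L-1)\phi],$$
$$\mu\big(q(z+y,S)-q(z,S)\big)=\mathrm E[((G-a)L-G)\phi].$$
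The variables $L-1$ and $(G-a)L-G$ have $L^2$ norm at most $C_A|a|$. We conclude by the Cauchy–Schwarz inequality. $\square$

**3. Notions related to stochastic derivatives.** We write $\Delta_hX_t=(X_{t+h}-X_t)/h$ and denote by $\mathcal T_t$ the $\sigma$-field generated by $X_t$.

3.1. *Derivatives with respect to the present.* The following notions are those of [2].

DEFINITION 3. The *forward* and *backward stochastic derivatives with respect to the present* are the limits in probability of $\mathrm E[\Delta_hX_t|X_t]$ as $h\downarrow0$ and as $h\uparrow0$, respectively. When both exist and coincide, we write $D^{\mathcal T}X_t$ for their value. The present is *discriminating* if both exist at every $t\in(0,T)$ and if their vanishing at all these times implies that $X$ is a.s. constant.

3.2. *Regular times.* A drift which is merely square integrable produces exceptional times even when $\sigma=0$. We now describe the times at which we shall work. Set $I_t=\int_0^tb_s\,ds$.

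DEFINITION 4. A time $t\in(0,T)$ is *regular* for $X\in\Upsilon_2$ if

(R1) $\Delta_hI_t\to b_t$ in $L^2(\Omega)$ as $h\to0$;

(R2) $\displaystyle\int_0^t\big\|I_t-\mathrm E[I_t|\mathcal F_{t-\delta}]\big\|_2^2\,\frac{d\delta}{\delta^3}<\infty$.

LEMMA 5. *Almost every $t\in(0,T)$ is regular. If $s\mapsto b_s\in L^2(\Omega)$ is Hölder continuous of some positive order, then every $t\in(0,T)$ is regular.*

PROOF. Condition (R1) holds almost everywhere by Lebesgue's differentiation theorem for Bochner integrals.

For (R2), fix $\varepsilon>0$ and set $r_i=i\varepsilon$ for $i\geq0$. The operators $\Pi_i=\mathrm E[\,\cdot\,|\mathcal F_{r_{i+1}}]-\mathrm E[\,\cdot\,|\mathcal F_{r_i}]$ are mutually orthogonal projections. Since $b$ is adapted, $\Pi_iI_t=\int_{r_i}^t\Pi_ib_s\,ds$ when $r_i<t$. For $\varepsilon\le\delta\le t$, we compare $\mathcal F_{t-\delta}$ with $\mathcal F_{r_j}$, where $r_j\le t-\delta<r_{j+1}$, and find
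$$\|I_t-\mathrm E[I_t|\mathcal F_{t-\delta}]\|_2^2\le\sum_{i:\,0<t-r_i\le2\delta}\|\Pi_iI_t\|_2^2 .$$
The part of the integral in (R2) with $\delta\ge\varepsilon$ is thus at most
$$2\sum_{i:\,r_i<t}\Big(\frac1{t-r_i}\int_{r_i}^t\|\Pi_ib_s\|_2\,ds\Big)^2 .$$
By Hardy's inequality, the integral of this expression over $t\in(0,T)$ is at most $8\sum_i\int_0^T\|\Pi_ib_s\|_2^2ds\le8\,\mathrm E\int_0^T|b_s|^2ds$. Letting $\varepsilon\downarrow0$ proves the first assertion.

If $b$ is Hölder of order $\gamma>0$ in $L^2(\Omega)$, then (R1) is clear. Moreover, the norm in (R2) is at most $\|\int_{t-\delta}^t(b_s-b_{t-\delta})ds\|_2\le C\delta^{1+\gamma}$. $\square$

**4. Conditioning the noise on the present.** In this section, $X\in\Upsilon_2$, the time $t\in(0,T)$ satisfies (R2), and $g:\mathbb R^d\to[-1,1]$ is continuous. Let $\mathcal K$ be the set of $f\in L^2(0,\infty)$ such that $|f(s)|\le s^{H-3/2}$. For $f\in\mathcal K$, set
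$$\eta=\eta(f)=\int_{-\infty}^tf(t-r)\,dW_r .$$
These variables are not bounded in $L^2(\Omega)$ as $f$ ranges over $\mathcal K$. However, since $1/2<H<1$,

$$\int_\delta^\infty f^2\le C\delta^{2H-2},\qquad\int_0^\delta|f|K\le C\delta^{2H-1}.\tag{6}$$

The positive constants $C$ and $c$ below may depend on $X$ and $t$. They never depend on $f$, on $g$ or on the indices $i,j,k$.

4.1. *Freezing the coefficients.* For $k\ge0$, set
$$\delta_k=2^{-k}t,\qquad t_k=t-\delta_k,\qquad\lambda_k=\delta_k^{H-1},\qquad S_k=\sigma_{t_k},\qquad\mathrm E_k=\mathrm E[\,\cdot\,|\mathcal F_{t_k}].$$
The sequence $\lambda_k$ increases geometrically. By (3),
$$B_t-B_{t_k}-\mathrm E_k[B_t-B_{t_k}]=\int_{t_k}^tK(t-r)\,dW_r=:v_kG_k .$$
Here $G_k$ is a standard Gaussian vector independent of $\mathcal F_{t_k}$, and $v_k$ is a constant multiple of $\delta_k^H$. In particular, $v_{k+1}=\nu v_k$. We approximate $X_t$ by
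$$X^{(k)}=x_0+\int_0^{t_k}\sigma_s\,dB_s+S_k(B_t-B_{t_k})+\mathrm E_kI_t=Z_k+v_kS_kG_k,$$
where $Z_k$ is $\mathcal F_{t_k}$-measurable. For $k\ge1$, we can also write
$$X^{(k-1)}=Z_k'+v_kS_{k-1}G_k,\qquad Z_k'=Z_{k-1}+S_{k-1}\int_{t_{k-1}}^{t_k}K(t-r)\,dW_r .$$
Subtracting gives $Z_k-Z_k'=\delta_k(\beta_k+\zeta_k)$, with
$$\delta_k\beta_k=\mathrm E_kI_t-\mathrm E_{k-1}I_t,$$
$$\delta_k\zeta_k=\int_{t_{k-1}}^{t_k}(\sigma_s-S_{k-1})\,dB_s+(S_k-S_{k-1})\mathrm E_k[B_t-B_{t_k}].$$

Set $\rho_k=|\zeta_k|+\lambda_k|S_k-S_{k-1}|$. By (4) and Hölder's inequality, $\|\rho_k\|_{3/2}\le C\delta_k^{\alpha+H'-1}$. Next, $\delta_k\|\beta_k\|_2\le\|I_t-\mathrm E_{k-1}I_t\|_2$, and the norm in (R2) is nondecreasing in $\delta$. Consequently,

$$\sum_{k\ge1}\|\rho_k\|_{3/2}<\infty,\qquad\sum_{k\ge1}\|\beta_k\|_2^2<\infty .\tag{7}$$

Moreover, $\mathrm E_kI_t\to I_t$ in $L^2$, so that $X^{(k)}\to X_t$ in probability.

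We measure the nondegeneracy at scale $k$ by $u_k=\lambda_k|S_k|_-$. When $u_k>0$,

$$\frac{|Z_k-Z_k'|+v_k|S_k-S_{k-1}|}{v_k|S_k|_-}\le C\,\frac{\rho_k+|\beta_k|}{u_k}.\tag{8}$$

Let $\psi(u)=\min(u,1)$ and $w(u)=\min(u,1/u)$, with $w(0)=0$. Both functions are 1-Lipschitz. Distinguishing the cases $u_k\le1$ and $u_k>1$, we find

$$\psi(u_k)\min\Big(1,\frac{\rho_k+|\beta_k|}{u_k}\Big)\le\theta_k:=\rho_k+(1+|\beta_k|)\,w(u_k),\tag{9}$$

where the left-hand side is read as $0$ if $u_k=0$. Finally, set
$$\eta_k=\mathrm E_k\eta,\qquad M_k=1+|\eta_k|/\lambda_k,\qquad e_k=e(Z_k,v_kS_k).$$
By (6), the Gaussian vector $\eta_k$ satisfies $\|\eta_k\|_2\le C\lambda_k$. Hence each moment of $M_k$ is bounded, uniformly in $k$ and $f$.

4.2. *Two summability lemmas.* The first lemma says that $u_k$ is of order one for only a few values of $k$, and that $M_k$ is not unusually large for those values.

LEMMA 6. *We have $\sum_{k\ge0}\mathrm E[M_k^4\,w(u_k)^{1/2}]\le C$ and $\sum_{k\ge1}\mathrm E[M_k^2\theta_k]\le C$.*

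PROOF. Choose $a\in((1-H)/\alpha,1)$. Set $j=\lfloor ak\rfloor$, $u'=\lambda_k|S_j|_-$ and $u''=\lambda_k|\sigma_t|_-$. Then
$$|u_k-u'|+|u'-u''|\le2\lambda_k\delta_j^\alpha|\sigma|_\alpha\le C2^{-ck}|\sigma|_\alpha .$$
We also have $M_k\le|\eta_j|/\lambda_k+(1+|\eta_k-\eta_j|/\lambda_k)$. The first term has $L^4$ norm at most $C\lambda_j/\lambda_k\le C2^{-ck}$. The second has bounded moments and is independent of $u'$. Since $w^{1/2}$ is bounded and $1/2$-Hölder, we get successively
$$\begin{aligned}\mathrm E[M_k^4w(u_k)^{1/2}]&\le\mathrm E[M_k^4w(u')^{1/2}]+C2^{-ck}\\&\le C\,\mathrm E[w(u')^{1/2}]+C2^{-ck}\le C\,\mathrm E[w(u'')^{1/2}]+C2^{-ck}.\end{aligned}$$
As $\lambda_k$ is geometric, $\sup_{x\ge0}\sum_kw(\lambda_kx)^{1/2}<\infty$. This proves the first bound. The second follows from the first, from (7) and from Hölder's inequality. $\square$

The second lemma is the square function estimate.

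LEMMA 7. *We have $\sum_{k\ge1}\mathrm E[M_k^2\,\psi(u_k)\,e_k^2]\le C$.*

PROOF. *First step.* We prove the bound without the weight $M_k^2$. Set $\psi_k=\psi(u_k)$, $A_k=p(Z_k,v_kS_k)$ and $A'_{k+1}=p(Z'_{k+1},v_{k+1}S_k)$. Given $\mathcal F_{t_k}$, the vector $Z_{k+1}'$ has the law of $Z_k+\mu v_kS_kG$. Hence $A'_{k+1}$ has conditional mean $A_k$ and conditional variance $e_k^2$, so that
$$\mathrm E[\psi_ke_k^2]=\mathrm E[\psi_k(A_{k+1}')^2]-\mathrm E[\psi_kA_k^2].$$
Since $\lambda_k\le\lambda_{k+1}$ and $\psi$ is nondecreasing, $\psi_k\le\psi_{k+1}+\rho_{k+1}$. By Lemma 2, (8) and (9), we also have $\psi_{k+1}|A'_{k+1}-A_{k+1}|\le C\theta_{k+1}$. Therefore,
$$\mathrm E[\psi_ke_k^2]\le\mathrm E[\psi_{k+1}A_{k+1}^2]-\mathrm E[\psi_kA_k^2]+C\,\mathrm E\theta_{k+1}.$$
Summing over $k$ and using Lemma 6, we obtain $\sum_k\mathrm E[\psi_ke_k^2]\le C$.

*Second step.* Fix $k\ge1$ and set $\Lambda=\lambda_k^{-2}(|\eta_k|^2-\mathrm E|\eta_k|^2)$. We have $M_k^2\le C+2\Lambda$, so it remains to estimate $\mathrm E[\Lambda\psi_ke_k^2]$. Let
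$$F(z,S)=\psi(\lambda_k|S|_-)\,e(z,v_kS)^2 .$$
By Lemma 2,

$$|F(z,S)|\le\psi(\lambda_k|S|_-),\qquad|F(z,S')-F(z,S)|\le C\lambda_k|S'-S|.\tag{10}$$

For $0\le i\le k$, set
$$\Gamma_i=\int_{t_i}^{t_k}K(t-r)\,dW_r,\qquad R_i=\mathrm E[\Lambda F(Z_i+S_i\Gamma_i,S_i)].$$
Then $R_k=\mathrm E[\Lambda\psi_ke_k^2]$. For $i\ge1$, the definition of $Z'_i$ gives
$$R_{i-1}=\mathrm E[\Lambda F(Z_i'+S_{i-1}\Gamma_i,S_{i-1})].$$

Suppose that $i<k$. Then $\Gamma_i=vG$, where $\mu v_i\le v\le v_i$ and $G$ is standard Gaussian and independent of $\mathcal F_{t_i}$. By Gaussian regression, $\eta_k$ is the sum of $\eta_i+aG$ and of a centered vector independent of $(\mathcal F_{t_i},G)$. By (6), $|a|\le v^{-1}\int_0^{\delta_i}|f|K\le C\lambda_i$. Thus
$$\mathrm E[\Lambda\,|\,\mathcal F_{t_i},G]=\lambda_k^{-2}\big(|\eta_i+aG|^2-\mathrm E|\eta_i+aG|^2\big).$$
This is a polynomial in $G$ of degree at most two. Its coefficients are $\mathcal F_{t_i}$-measurable and bounded by $C(\lambda_i/\lambda_k)^2M_i^2$. In particular, $|R_0|\le C(\lambda_0/\lambda_k)^2$.

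Let $1\le i<k$. In $R_{i-1}$, we first replace the second argument of $F$ by $S_i$, using (10). We then apply the first part of Lemma 2, conditionally on $\mathcal F_{t_i}$, to the function $F(\cdot,S_i)$ and to the parameters $(Z_i,vS_i)$ and $(Z_i',vS_{i-1})$. With (8), this gives
$$|R_i-R_{i-1}|\le C\Big(\frac{\lambda_i}{\lambda_k}\Big)^2\mathrm E\Big[M_i^2\Big\{\lambda_k|S_i-S_{i-1}|+\psi(\lambda_k|S_i|_-)\min\Big(1,\frac{\rho_i+|\beta_i|}{u_i}\Big)\Big\}\Big].$$
The same inequality holds for $i=k$. Indeed, in that case $\Gamma_k=0$ and $|\Lambda|\le CM_k^2$, and we use (10) and the bound on $e^2$ in Lemma 2.

Now $\psi(\lambda_k|S_i|_-)\le(\lambda_k/\lambda_i)\psi(u_i)$. By (9), the term in braces is therefore at most $2(\lambda_k/\lambda_i)\theta_i$. Hence
$$|\mathrm E[\Lambda\psi_ke_k^2]|\le C\Big(\frac{\lambda_0}{\lambda_k}\Big)^2+C\sum_{i=1}^k\frac{\lambda_i}{\lambda_k}\,\mathrm E[M_i^2\theta_i].$$
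Since $\sum_{k\ge i}\lambda_i/\lambda_k\le C$, Lemma 6 bounds the sum of the right-hand side over $k$. $\square$

4.3. *The main estimate.*

PROPOSITION 8. *Let $\Theta$ be a real Lipschitz function on $d\times m$ matrices such that $|\Theta(S)|\le C|S|_-$. If $f_n\in\mathcal K$ and $f_n\to0$ pointwise, then*
$$\mathrm E[\Theta(\sigma_t)\,\eta(f_n)\,|\,X_t]\longrightarrow0\qquad\text{in }L^1(\Omega).$$

PROOF. Continuous functions are dense in $L^1$ of the law of $X_t$. It thus suffices to show that $\mathrm E[g(X_t)\Theta(\sigma_t)\eta(f_n)]\to0$ uniformly over continuous $g$ with $|g|\le1$. For $f\in\mathcal K$, set
$$Q_k=\mathrm E[g(X^{(k)})\Theta(S_k)\eta].$$
As $k\to\infty$, $Q_k$ tends to $\mathrm E[g(X_t)\Theta(\sigma_t)\eta]$.

*First step: one increment.* We have $\mathrm E[\eta\,|\,\mathcal F_{t_k},G_k]=\eta_k+c_kG_k$, where $c_k=v_k^{-1}\int_0^{\delta_k}fK$. By (6), $|c_k|\le C\lambda_k$. The representations of $X^{(k)}$ and $X^{(k-1)}$ in terms of $G_k$ yield

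$$\begin{aligned}Q_k&=\mathrm E[\Theta(S_k)\,(\eta_kp+c_kq)(Z_k,v_kS_k)],\\ Q_{k-1}&=\mathrm E[\Theta(S_{k-1})\,(\eta_kp+c_kq)(Z_k',v_kS_{k-1})].\end{aligned}\tag{11}$$

In the second line, replacing $\Theta(S_{k-1})$ by $\Theta(S_k)$ costs at most $C\,\mathrm E[M_k\rho_k]$. The coefficients of $p$ and $q$ are then bounded by $CM_ku_k$.

Next, we replace $(Z_k',v_kS_{k-1})$ by $(Z_k'+\delta_k\zeta_k,v_kS_k)$. By Lemma 2, this changes $\pi$ by at most $C\rho_k/u_k$. The factor $u_k$ cancels, and the cost is again at most $C\,\mathrm E[M_k\rho_k]$. Since $Z_k'+\delta_k\zeta_k=Z_k-\delta_k\beta_k$, we obtain
$$|Q_k-Q_{k-1}|\le C\,\mathrm E[M_k(\rho_k+V_k)],$$
where
$$V_k=u_k\,|\pi(Z_k-\delta_k\beta_k,v_kS_k)-\pi(Z_k,v_kS_k)|.$$

We always have $V_k\le Cu_k$. When $|\beta_k|\le u_k$, the second part of Lemma 2 gives $V_k\le C|\beta_k|e_k$. We distinguish three cases.

- If $u_k\le1$, then $V_k\le C\min(u_k,|\beta_k|)\le C|\beta_k|^{1/2}w(u_k)^{1/2}$.
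- If $u_k>1$ and $|\beta_k|\le u_k$, then $V_k\le C|\beta_k|\,\psi(u_k)^{1/2}e_k$.
- If $1<u_k<|\beta_k|$, then $V_k\le Cu_k\le C|\beta_k|^{3/2}w(u_k)^{1/2}$.

*Second step: summation.* Set $\Sigma_N=\sum_{k>N}\|\beta_k\|_2^2$. Hölder's inequality on $\mathbb N\times\Omega$ gives
$$\begin{aligned}\sum_{k>N}\mathrm E[M_kV_k]\le{}&C\,\Sigma_N^{1/4}\Big(\sum_k\mathrm E[M_k^{4/3}w(u_k)^{2/3}]\Big)^{3/4}+C\,\Sigma_N^{1/2}\Big(\sum_k\mathrm E[M_k^2\psi(u_k)e_k^2]\Big)^{1/2}\\&+C\,\Sigma_N^{3/4}\Big(\sum_k\mathrm E[M_k^4w(u_k)^2]\Big)^{1/4}.\end{aligned}$$
Since $M_k\ge1$ and $w\le1$, the three series are bounded by Lemmas 6 and 7. In view of (7), there is a sequence $\varepsilon_N\to0$, independent of $f$ and $g$, such that $\sum_{k>N}|Q_k-Q_{k-1}|\le\varepsilon_N$. Bounding $Q_N$ by means of (11), we get
$$|\mathrm E[g(X_t)\Theta(\sigma_t)\eta(f)]|\le C\Big(\int_{\delta_N}^\infty f^2\Big)^{1/2}+\frac C{v_N}\int_0^{\delta_N}|f|K+\varepsilon_N .$$
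Take $f=f_n$. For fixed $N$, both integrals tend to zero as $n\to\infty$, by dominated convergence. It remains to let $N\to\infty$. $\square$

**5. Stochastic derivatives with respect to the present.**

5.1. *The case of fractional diffusions.* We can now prove our main result.

THEOREM 9. *Let $X\in\Upsilon_2$ and let $t$ be a regular time, as is almost every $t\in(0,T)$.*

1. *Assume that $d=1$ or, more generally, that $|\sigma_t|\le C_0|\sigma_t|_-$ a.s. for some constant $C_0$. Then $\mathrm E[\Delta_hX_t|X_t]$ converges in $L^1(\Omega)$ as $h\to0$, and*

$$D^{\mathcal T}X_t=\mathrm E[b_t|X_t]+c_H\big(H-\tfrac12\big)\lim_{\varepsilon\downarrow0}\mathrm E\Big[\sigma_t\int_{-\infty}^{t-\varepsilon}(t-r)^{H-3/2}\,dW_r\,\Big|\,X_t\Big].\tag{12}$$

*The last limit also holds in $L^1(\Omega)$.*

2. *Let $d$ be arbitrary and assume that $\sigma_t$ is $\mathcal T_t$-measurable. On the event $\{\operatorname{rank}\sigma_t\in\{0,d\}\}$, both limits exist in probability and (12) holds.*

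PROOF. By (5) and (R1), it is enough to study $\mathrm E[\sigma_t\Delta_hB_t|X_t]$. For $s>0$, set
$$f_h(s)=\frac{K(s+h)-K(s)}h,\qquad f^\varepsilon(s)=K'(s)\mathbf 1_{\{s>\varepsilon\}}.$$
For either sign of $h$, (3) gives $\mathrm E[\Delta_hB_t|\mathcal F_t]=\eta(f_h)$. Since $\sigma_t$ and $X_t$ are $\mathcal F_t$-measurable,
$$\mathrm E[\sigma_t\Delta_hB_t|X_t]=\mathrm E[\sigma_t\eta(f_h)|X_t].$$

The functions $f_h$ and $f^\varepsilon$ are square integrable, and they lie between $0$ and $c_Hs^{H-3/2}$. For $h>0$, this follows from the concavity of $K$ on $(0,\infty)$. For $h<0$, it follows from $K(s+h)\ge c_H(s+h)s^{H-3/2}$. Both families converge pointwise to $K'$.

The difference of any two of these functions, divided by $c_H$, thus belongs to $\mathcal K$. Let $\Theta$ be as in Proposition 8. That proposition shows that $\mathrm E[\Theta(\sigma_t)\eta(f_h)|X_t]$ and $\mathrm E[\Theta(\sigma_t)\eta(f^\varepsilon)|X_t]$ are Cauchy in $L^1$, as $h\to0$ and $\varepsilon\downarrow0$, and that they have the same limit.

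1. Take for $\Theta(S)$ the entry $S_{ij}$, truncated to the interval $[-C_0|S|_-,C_0|S|_-]$. This function is Lipschitz, and $\Theta(\sigma_t)=(\sigma_t)_{ij}$ a.s. When $d=1$, the assumption holds with $C_0=1$.

2. Take $\Theta(S)=|S|_-$. The $\mathcal T_t$-measurable factor $|\sigma_t|_-$ comes out of the conditional expectations. Hence $\mathrm E[\eta(f_h)|X_t]$ and $\mathrm E[\eta(f^\varepsilon)|X_t]$ converge in probability on $\{|\sigma_t|_->0\}$, to the same limit. We multiply by $\sigma_t$. On $\{\sigma_t=0\}$, the products vanish. $\square$

Formula (12) expresses the derivative as a principal value. In dimension one, the derivative can also be read from the marginal laws of $X$ alone.

COROLLARY 10. *Under the assumptions of the first part of Theorem 9, every $\varphi\in C^2(\mathbb R^d)$ with bounded first and second derivatives satisfies*

$$\frac d{ds}\mathrm E\varphi(X_s)\Big|_{s=t}=\mathrm E[\nabla\varphi(X_t)\cdot D^{\mathcal T}X_t].\tag{13}$$

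*If $d=1$, then $D^{\mathcal T}X_t=v(t,X_t)$, where $v(t,\cdot)$ is determined by the following identity between distributions in $x$:*
$$v(t,x)\,\mathrm P(X_t\in dx)=-\partial_t\mathrm P(X_t\le x).$$
*If the assumptions hold at every $t\in(0,T)$, then the present is discriminating.*

PROOF. Fix $a\in(1/H,2)$. We have $|\varphi(y)-\varphi(x)-\nabla\varphi(x)\cdot(y-x)|\le C|y-x|^a$. By (5) and (R1), $\mathrm E|X_{t+h}-X_t|^a=O(|h|^{aH})=o(h)$. Hence (13) follows from the $L^1$ convergence in Theorem 9. The second assertion is (13) for $\varphi(x)=\int_x^\infty\phi(y)\,dy$ with $\phi\in C_c^\infty(\mathbb R)$.

Suppose finally that $D^{\mathcal T}X_t=0$ for all $t\in(0,T)$. For $\varphi\in C_c^\infty(\mathbb R^d)$, the continuous function $s\mapsto\mathrm E\varphi(X_s)$ is then constant on $[0,T]$. Thus $X_s=x_0$ a.s. for each $s$, and $X\equiv x_0$ a.s. by continuity of the paths. $\square$

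5.2. *The case of fractional differential equations.* We now consider

$$X_t=x_0+\int_0^t\sigma(X_s)\,dB_s+\int_0^tb(X_s)\,ds,\qquad t\in[0,T].\tag{14}$$

By a solution, we mean an adapted process which satisfies (14) and whose paths are Hölder of every order less than $H$. Uniqueness plays no role.

THEOREM 11. *Let $\sigma$ be $\gamma$-Hölder on $\mathbb R^d$, with $1/H-1<\gamma\le1$, and let $b$ be Borel with at most linear growth. Let $X$ solve (14). The following assertions hold for almost every $t\in(0,T)$. They hold for every $t\in(0,T)$ if $b$ is Hölder on $\mathbb R^d$ of some positive order.*

1. *If $d=1$, then $\mathrm E[\Delta_hX_t|X_t]$ converges in $L^1(\Omega)$ to (12) as $h\to0$.*
2. *For any $d$, it converges in probability to (12) on the event where $\sigma(X_t)$ has rank $0$ or $d$.*

*Moreover, if $d=1$ and $b$ is Hölder, then the present is discriminating.*

PROOF. We check that $X\in\Upsilon_2$ by a standard a priori estimate (compare [14]). Choose $H'\in(1/2,H)$ with $(1+\gamma)H'>1$, and set $N=1+|B|_{H'}$. For an interval $J=[s,s+\ell]\subset[0,T]$ with $\ell\le1$, let $m_J$ be $\ell^{H'}$ times the $H'$-Hölder seminorm of $X$ on $J$. From (4), the linear growth of the coefficients and the inequality $x^\gamma\le1+x$, we get
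$$m_J\le C_1N\ell^{H'}(1+|X_s|+m_J)$$
for some constant $C_1\ge1$. If $C_1N\ell^{H'}\le1/2$, then $m_J\le1+|X_s|$, so that $1+|X|$ at most doubles over $J$. Covering $[0,T]$ by at most $CN^{1/H'}$ such intervals, we find
$$|X|_{H'}\le C\exp(CN^{1/H'}).$$
Since $1/H'<2$, this variable has moments of all orders.

Hence $X\in\Upsilon_2$, with $\alpha=\gamma H'>1-H$. If $b$ is Hölder, so is the map $s\mapsto b(X_s)\in L^2(\Omega)$. We conclude by Lemma 5, Theorem 9 and Corollary 10. $\square$

In particular, the derivative exists at all times, and the present is discriminating, for every scalar equation with $\sigma\in C_b^2$ and $b\in C_b^1$. This is the whole class $\Xi$ of [2].

5.3. *The case of intermediate rank.* We finally show that the restriction on the rank cannot be removed. The construction stores binary digits in a smooth functional of the path. It is related in spirit to Kupka's counterexample [10] to Sard's theorem in infinite dimension.

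THEOREM 12. *Let $0<r<d$ and $\varepsilon\in(0,1)$. There exist a constant $d\times r$ matrix $\sigma$ of rank $r$ and a smooth drift $b$, bounded together with all its derivatives, such that the solution of (14) with $x_0=0$ has the following property. For every $t\in(0,T)$, there is an event $A_t$ with $\mathrm P(A_t)\ge1-\varepsilon$ on which*
$$|\mathrm E[\Delta_hX_t|X_t]|\longrightarrow\infty\qquad\text{in probability as }h\to0 .$$
*In particular, neither the forward nor the backward derivative exists at any time.*

PROOF. It suffices to treat $d=2$ and $r=1$. The general case follows by appending $r-1$ independent fractional Brownian coordinates and $d-r-1$ zero coordinates. We take $X=(B,Y)$, where

$$Y_s'=\frac1{1+F(B_s,Y_s)},\qquad Y_0=0,\qquad F(x,y)=\sum_{j\ge1}a_j\chi_j(x)\varphi_j(y).\tag{15}$$

*First step: construction of $F$.* Let $(x_j,y_j)_{j\ge1}$ be dense in $\mathbb R\times(0,\infty)$. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\chi'>0$ on $(-1,1)$. Given $\ell_j>0$, set
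$$\chi_j(x)=\chi\big((x-x_j)/\ell_j\big),\qquad J_j=(y_j,y_j+\ell_j).$$
Let $\varphi_j\ge0$ be smooth, of integral one and positive exactly on $J_j$. Put $\Phi_j(y)=\int_0^y\varphi_j$.

We choose $\ell_j$ and $a_j$ by induction, starting from $a_0=1$. The earlier choices determine the finitely many positive times
$$\tau_{j,c}=y_j+\sum_{1\le i<j}a_ic_i\Phi_i(y_j),\qquad c\in\{0,1\}^{j-1}.$$
Let $E_j$ be the event that $|B_s-x_j|\ge\ell_j$ for every $s\ge0$ within distance $3\ell_j$ of one of these times. The paths of $B$ are continuous, and $B_{\tau_{j,c}}\ne x_j$ a.s. We can therefore choose $\ell_j$ so small that $\mathrm P(E_j)\ge1-\varepsilon2^{-j}$. We then choose $a_j>0$ such that
$$a_j\le\ell_j/2,\qquad a_j\le a_{j-1}/4,\qquad a_j\|\chi_j\otimes\varphi_j\|_{C^j}\le2^{-j}.$$
The function $F$ is smooth with bounded derivatives. Moreover, $0\le F\le\sum_ja_j\varphi_j\le1$ and $\partial_xF\ge0$. Thus $Y$ is strictly increasing, and (15) gives

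$$s=Y_s+\sum_ja_j\int_0^s\chi_j(B_u)\varphi_j(Y_u)Y_u'\,du.\tag{16}$$

*Second step: the event $A_t$.* For $t\le T$, let $A_t^j$ be the event that $|B_s-x_j|\ge\ell_j$ whenever $s\le t$ and $Y_s\in J_j$. Set $A_t=\bigcap_jA_t^j$. On $A_t^j$, by continuity, $\chi_j(B_s)$ equals a constant $\xi_j\in\{0,1\}$ on the interval $\{s\le t:Y_s\in J_j\}$. We set $\xi_j=0$ if this interval is empty. For $s\le t$, the $j$th integral in (16) is then $\xi_j\Phi_j(Y_s)$. Hence, on $A_t$,

$$s=Y_s+\sum_ja_j\xi_j\Phi_j(Y_s),\qquad s\le t.\tag{17}$$

We claim that $\bigcap_jE_j\subset A_T$. Suppose that $A_T^i$ holds for all $i<j$, and let $s\le T$ satisfy $Y_s\in J_j$. The terms of (16) with index $i\ge j$ add up to at most $\sum_{i\ge j}a_i\le\ell_j$. The map $y\mapsto y+\sum_{i<j}a_i\xi_i\Phi_i(y)$ is 2-Lipschitz. Therefore $|s-\tau_{j,c}|\le3\ell_j$ for $c=(\xi_i)_{i<j}$, and $E_j$ implies $A_T^j$. The claim follows by induction. Thus $\mathrm P(A_t)\ge\mathrm P(A_T)\ge1-\varepsilon$.

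*Third step: $A_t$ belongs to $\mathcal T_t$ up to a null set.* Let $N_t$ be the compact set of those $y\in[0,t]$ which satisfy $y+\sum_ja_jc_j\Phi_j(y)=t$ for some sequence of digits $c_j\in\{0,1\}$. The function $y+\sum_{j\le n}a_jc_j\Phi_j(y)$ has slope at least one. Fixing $c_1,\dots,c_n$ therefore confines $y$ to an interval of length $\sum_{j>n}a_j\le4^{-n}$. There are $2^n$ choices, so $N_t$ is Lebesgue null. By (17), $Y_t\in N_t$ on $A_t$.

Conversely, write $B_s=\widetilde B_s+z\,k(s)$, where $z=B_T$ and $k(s)=\mathrm E[B_sB_T]/T^{2H}$. Then $\widetilde B$ is independent of $z$, and $k>0$ on $(0,T]$. Set $\bar b=1/(1+F)$. For fixed $\widetilde B$, the map $z\mapsto Y_t$ is $C^1$, with
$$\partial_zY_t=\int_0^t\exp\Big(\int_s^t\partial_y\bar b(B_u,Y_u)\,du\Big)\,\partial_x\bar b(B_s,Y_s)\,k(s)\,ds .$$
The integrand is continuous and nonpositive. Outside $A_t$, it is negative at some time, so that $\partial_zY_t<0$. For a $C^1$ function of one variable, the noncritical points which are mapped into a null set form a null set. Fubini's theorem now gives $\mathrm P(A_t^c\cap\{Y_t\in N_t\})=0$. Hence $A_t=\{Y_t\in N_t\}$ a.s.

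*Fourth step: on $A_t$, the present determines the past.* We first recover from $(B_t,Y_t)$ every digit $\xi_j$ with $y_j<Y_t$. If $Y_t\in J_j$, then $\xi_j=\chi_j(B_t)$. For the remaining digits, (17) gives
$$\sum_{j:\,y_j+\ell_j\le Y_t}a_j\xi_j=t-Y_t-\sum_{j:\,Y_t\in J_j}a_j\chi_j(B_t)\Phi_j(Y_t).$$
Since $a_j>\sum_{i>j}a_i$, they can be read one after the other from this sum.

By (17), the inverse function of $Y$ is $\tau(y)=y+\sum_ja_j\xi_j\Phi_j(y)$ for $0\le y\le Y_t$, so it is recovered as well. For $y_j<Y_t$, continuity shows that $\xi_j=1$ if and only if $B_{\tau(y_j)}>x_j$. By the density of the points $(x_j,y_j)$, we deduce that, for $0<y<Y_t$,
$$B_{\tau(y)}=\lim_{n\to\infty}\ \sup\{x_j:\ y_j<Y_t,\ |y_j-y|<1/n,\ \xi_j=1\}.$$
All these operations are Borel. On $A_t$, each $B_s$ with $s\le t$ is thus a Borel function of $X_t$.

*Fifth step: divergence.* Let $\mathcal P_t$ be the $\sigma$-field generated by $(B_s)_{s\le t}$. We have $\mathcal T_t\subset\mathcal P_t$, so the last two steps show that
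$$\mathrm E[\Delta_hB_t|X_t]=\mathrm E[\Delta_hB_t|\mathcal P_t]\qquad\text{a.s. on }A_t .$$
The right-hand side is a centered Gaussian variable on $\Omega$. For $h<0$, its variance is $|h|^{2H-2}$. For small $h>0$, projection on $B_t-B_{t-h}$ shows that its variance is at least $(2^{2H-1}-1)^2h^{2H-2}$. In both cases the variance tends to infinity, so the absolute value tends to infinity in probability. Since $B$ is the first coordinate of $X$, the proof is complete. $\square$

REMARK 13. By Theorems 11 and 12, the derivative with respect to the present exists for all equations with smooth Lipschitz coefficients if and only if $d=1$. Two finer questions are not settled here. The drift (15) is not analytic, and we have not studied intermediate ranks for analytic coefficients or under bracket conditions such as those of [1]. Also, (R2) is a sufficient condition at a given time, and we do not claim that it is necessary.

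**REFERENCES**

[1] Baudoin, F. and Hairer, M. (2007). A version of Hörmander's theorem for the fractional Brownian motion. *Probab. Theory Related Fields* **139** 373–395.

[2] Darses, S. and Nourdin, I. (2007). Stochastic derivatives for fractional diffusions. *Ann. Probab.* **35** 1998–2020.

[3] Darses, S. and Nourdin, I. (2008). Asymptotic expansions at any time for scalar fractional SDEs with Hurst index $H>1/2$. *Bernoulli* **14** 822–837.

[4] Darses, S., Nourdin, I. and Peccati, G. (2009). Differentiating $\sigma$-fields for Gaussian and shifted Gaussian processes. *Stochastics* **81** 79–97.

[5] Darses, S. and Saussereau, B. (2007). Time reversal for drifted fractional Brownian motion with Hurst index $H>1/2$. *Electron. J. Probab.* **12** 1181–1211.

[6] Debussche, A. and Romito, M. (2014). Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise. *Probab. Theory Related Fields* **158** 575–596.

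[7] Fan, X.-L. and Zhang, S.-Q. (2018). Moment estimates and applications for SDEs driven by fractional Brownian motion with irregular drifts. arXiv:1810.01669.

[8] Föllmer, H. (1986). Time reversal on Wiener space. *Lecture Notes in Math.* **1158** 119–129. Springer, Berlin.

[9] Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* **16** 343–360.

[10] Kupka, I. (1965). Counterexample to the Morse–Sard theorem in the case of infinite-dimensional manifolds. *Proc. Amer. Math. Soc.* **16** 954–957.

[11] Lê, K. (2020). A stochastic sewing lemma and applications. *Electron. J. Probab.* **25** Paper No. 38.

[12] Mandelbrot, B. B. and Van Ness, J. W. (1968). Fractional Brownian motions, fractional noises and applications. *SIAM Rev.* **10** 422–437.

[13] Nelson, E. (1967). *Dynamical Theories of Brownian Motion*. Princeton Univ. Press.

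[14] Nualart, D. and Răşcanu, A. (2002). Differential equations driven by fractional Brownian motion. *Collect. Math.* **53** 55–81.

[15] Olivera, C. and Tudor, C. (2018). Existence and Besov regularity of the density for a class of SDEs with Volterra noise. arXiv:1805.08530.

[16] Young, L. C. (1936). An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* **67** 251–282.
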